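\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath, amsthm, amssymb}
\usepackage[colorlinks, citecolor=blue, linkcolor=red]{hyperref}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ricc}{\mathrm{Ric}}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}

\title[A short proof for the Poisson equation]{The Poisson equation under a weighted Poincar\'e inequality at infinity:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Catino, Monticelli and Punzo on the Poisson equation on complete manifolds with a weighted Poincar\'e inequality at infinity. The Green potential of the source is estimated with a single family of tent functions, in the same way on parabolic and non-parabolic manifolds. The proof does not use the completeness of the conformal metrics, and it works under a weaker summability condition.
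\end{abstract}

\maketitle

\section{Introduction}

Let $(M,g)$ be a complete, connected, non-compact Riemannian manifold. Fix $p\in M$ and write $r(x)=\operatorname{dist}(x,p)$ and $B_R=\{r<R\}$. We ask for which functions $f$ the Poisson equation
$$
\Delta u=f
$$
is solved by the potential
\begin{equation}\label{pot}
u(x)=-\int_M G(x,y)f(y)\,dy,
\end{equation}
where $G$ is a Green's function of $-\Delta$. As in \cite{cmp1,cmp2}, this representation is part of the problem. Without it, a solution can be produced with no decay of $f$ at all, by Malgrange's approximation theorem \cite{mal}.

Ni, Shi and Tam \cite{nst} studied the equation when $\ricc\geq0$. Munteanu and Sesum \cite{ms}, building on work of Li and Wang \cite{lw}, treated manifolds with positive spectrum and Ricci curvature bounded below. Catino, Monticelli and Punzo extended their result to manifolds with positive essential spectrum in \cite{cmp1}, and to the following setting in \cite{cmp2}.

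The manifold satisfies a \emph{weighted Poincar\'e inequality at infinity} if there are $R_0>0$ and weights $\rho_R\geq 0$, $R\geq R_0$, such that
\begin{equation}\label{wpi}
\int_M\rho_R\,v^2\leq\int_M|\nabla v|^2\qquad\text{for all }v\in C_c^\infty(M\setminus\overline{B}_R).
\end{equation}
Curvature enters through the increasing function $\omega$ of \cite{cmp2}, recalled in \eqref{omega}. Throughout, $G$ is the minimal positive Green's function if $M$ is non-parabolic, and a Li--Tam Green's function if $M$ is parabolic (see Section \ref{sec-prel}).

\begin{theorem}\label{main}
Let $(M,g)$ satisfy a weighted Poincar\'e inequality at infinity, and let $f$ be locally H\"older continuous. Suppose that, for some integer $m_0\geq R_0$,
\begin{equation}\label{sum}
\sum_{m\geq m_0}\big(\omega(m+1)-\omega(m)\big)\sup_{M\setminus B_m}\left|\frac{f}{\rho_m}\right|<\infty .
\end{equation}
Then the integral \eqref{pot} converges absolutely for every $x\in M$ and defines a classical solution of $\Delta u=f$.
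\end{theorem}

This contains the main result of \cite{cmp2}, Theorem 1.1 there. That result has the larger factor $\omega(m+1)-\omega(m)+1$ in the series, and also assumes that every metric $\rho_R\,g$ is complete. Since neither is needed here, \cite[Theorem 1.2]{cmp2} becomes a special case.

\begin{cor}\label{cor}
If $M$ is non-parabolic, the conclusion of Theorem \ref{main} holds for every locally H\"older continuous $f$ that satisfies \eqref{sum} with all $\rho_m$ equal to $|\nabla G(p,\cdot)|^2/\big(4G(p,\cdot)^2\big)$.
\end{cor}

The idea is as follows. Let $\tau_t$ be the tent function of slope $\pm1$ over $[t,2t]$, and let $h=|G(p,\cdot)|$ far from $p$. By scaling, $h$ is a constant multiple of $\int_0^\infty\tau_t(h)^2\,t^{-2}\,dt$. Each $\tau_t(h)$ is a limit of compactly supported functions with Dirichlet integral $t$. We insert these in \eqref{wpi} and integrate in $t$.

This replaces the following steps of \cite{cmp2}: the flux identity on possibly non-compact level sets (Lemma 4.3), the weighted $L^2$ estimate for $G$ (Lemma 4.4), the double cutoff involving the conformal distance (Proposition 4.7), and the separate analysis of parabolic ends. It also closes a gap in the parabolic case, explained in Remark \ref{gap}. Besides local elliptic theory, we quote two classical results: the construction of $G$ by exhaustion, and the Cheng--Yau gradient estimate. The latter is reproved in \cite[Section 3]{cmp2}. We use it in the same way and claim no simplification of that step.

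Localizing along the values of $G$ is an idea of \cite{lw,ms}, on which \cite{cmp1,cmp2} also rest. Truncation between two comparable levels is familiar from Maz'ya's capacitary inequalities \cite{maz}, and the formula for the energy of a truncated Green's function is classical. Kova\v{r}\'{\i}k and Pinchover \cite[Theorem 3.1]{kp} prove integrability of Hardy weights by multiplying an approximating sequence by a fixed cutoff and applying Fatou's lemma, as we do below. Munteanu, Sung and Wang \cite{msw} obtain bounded solutions under a global weighted inequality, with further conditions on the weight and the curvature. They also give a heat kernel argument for positive spectrum and Ricci curvature bounded below. Neither of their results covers Theorem \ref{main}.

Section \ref{sec-prel} fixes notation and states the quoted results. Section \ref{sec-est} contains the estimates for $G$, and Section \ref{sec-proof} deduces Theorem \ref{main} and Corollary \ref{cor}. Section \ref{sec-ex}, which is not needed for the proof, shows that the theorem is sharp on a parabolic model.

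\section{Preliminaries}\label{sec-prel}

We take $n=\dim M\geq2$. (On the line the argument is the same, with $\leq t$ in Lemma \ref{energy}.) Let $\kappa\geq0$ be a continuous function on $(0,\infty)$ with $\ricc\geq-(n-1)\kappa(r)$; in \cite{cmp2} it is written as $\varphi''/\varphi$. Put
$$
K(s)=\max_{[3s/4,\,5s/4]}\kappa,\qquad I(s)=\sqrt{K(s)}\,\coth\Big(\frac s8\sqrt{K(s)}\Big),
$$
with $I(s)=8/s$ if $K(s)=0$, and
\begin{equation}\label{omega}
\omega(R)=\int_2^R\max\Big\{K(s),\frac{4I(s)}{s},\frac{16}{s^2}\Big\}^{1/2}ds .
\end{equation}
The choice of the lower limit does not affect \eqref{sum}. We only use that $\omega'(s)\geq\max\{\sqrt{K(s)},4/s\}$. In particular, $\omega$ is strictly increasing and unbounded.

\medskip

\noindent\emph{The Cheng--Yau estimate} (\cite{cy}; see also \cite[Chapter I]{sy}). If $w$ is positive and harmonic on a geodesic ball of centre $z$ and radius $R$ on which $\ricc\geq-(n-1)k$, with $k\geq0$, then
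\begin{equation}\label{CY}
|\nabla\log w|(z)\leq C(n)\big(\sqrt k+R^{-1}\big).
\end{equation}

\noindent\emph{The Li--Tam construction} (\cite{lt}; see also \cite{gp}). A Green's function is a symmetric function $G$, smooth off the diagonal, with $\Delta G(x,\cdot)=-\delta_x$. There are an exhaustion of $M$ by smooth relatively compact domains $\Omega_j$, constants $c_j$ and a Green's function $G$ such that, for every $x$,
\begin{equation}\label{LT}
G_j(x,\cdot)-c_j\longrightarrow G(x,\cdot)\quad\text{locally uniformly in }M\setminus\{x\}.
\end{equation}
Here $G_j$ is the Dirichlet Green's function of $\Omega_j$, extended by zero. If $M$ is non-parabolic, then $c_j=0$ and $G$ is the minimal positive Green's function. If $M$ is parabolic, then $c_j\to+\infty$.

\medskip

The maximum principle for $G_j(x,\cdot)$ in $\Omega_j\setminus\overline B_R$ and \eqref{LT} give
\begin{equation}\label{max}
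G(x,y)\leq\max_{\partial B_R}G(x,\cdot)\qquad\text{for }x\in B_R,\ y\notin B_R .
\end{equation}
In the parabolic case we may therefore add a fixed constant to all $c_j$ so that $G(p,\cdot)\leq-1$ outside $B_1$. We set
$$
h=\pm G(p,\cdot),\qquad h_j=\pm\big(G_j(p,\cdot)-c_j\big),
$$
with the upper sign if $M$ is non-parabolic and the lower sign otherwise. In both cases $h$ is positive and harmonic outside $\overline B_1$, and $h_j\to h$ locally uniformly there.

\section{Green's function estimates}\label{sec-est}

\subsection{Pointwise estimate} The first lemma is the usual consequence of \eqref{CY}; compare \cite[Lemma 4.1]{cmp2}.

\begin{lemma}\label{point}
There are $C_0,C_1>0$ such that $|\log h|\leq C_0+C_1\,\omega(r)$ outside $B_2$.
\end{lemma}

\begin{proof}
Let $r(z)=s\geq2$. On the ball of centre $z$ and radius $s/4$, the function $h$ is positive and harmonic, and $\ricc\geq-(n-1)K(s)$. By \eqref{CY}, $|\nabla\log h|(z)\leq2C(n)\,\omega'(s)$. Integrate this along minimizing geodesics issuing from $p$, starting from the compact set $\partial B_2$.
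\end{proof}

\subsection{Tent functions} For $t>0$ and $s\in\RR$ let
$$
\tau_t(s)=\operatorname{dist}\big(s,\RR\setminus(t,2t)\big).
$$
For $s>0$ we have $\tau_t(s)=s\,\tau_{t/s}(1)$, and hence
\begin{equation}\label{scale}
\int_0^\infty\tau_t(s)^2\,\frac{dt}{t^2}=c\,s,\qquad\text{where }c=\int_{1/2}^1\tau_t(1)^2\,\frac{dt}{t^2}>0 .
\end{equation}

\begin{lemma}\label{energy}
Fix $t>0$. For all large $j$, the function $\tau_t(h_j)$ is Lipschitz, has compact support, and satisfies
$$
\int_M|\nabla\tau_t(h_j)|^2=t .
$$
\end{lemma}

\begin{proof}
Write $G_j$ for $G_j(p,\cdot)$. Then $\{t<h_j<2t\}=\{b<G_j<b+t\}$, where $b=t$ if $M$ is non-parabolic and $b=c_j-2t$ otherwise. For large $j$ we have $b>0$, so this set is relatively compact in $\Omega_j\setminus\{p\}$. This gives the first two claims. The Lipschitz function $\phi=\min\{(G_j-b)_+,t\}$ has compact support in $\Omega_j$ and equals $t$ near $p$. Testing $-\Delta G_j=\delta_p$ with it, we get
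\[
\int_M|\nabla\tau_t(h_j)|^2=\int_{\{b<G_j<b+t\}}|\nabla G_j|^2=\int_{\Omega_j}\langle\nabla G_j,\nabla\phi\rangle=\phi(p)=t.\qedhere
\]
\end{proof}

\subsection{Integral estimate}

\begin{proposition}\label{key}
Under the assumptions of Theorem \ref{main}, $\int_M|hf|<\infty$.
\end{proposition}

\begin{proof}
We may assume $m_0\geq2$. For $m\geq m_0$ let $a_m$ be the supremum in \eqref{sum}, that is, the least constant with $|f|\leq a_m\rho_m$ outside $B_m$. It is finite by \eqref{sum}. By \eqref{wpi},
\begin{equation}\label{hardy}
\int_M|f|\,v^2\leq a_m\int_M|\nabla v|^2
\end{equation}
for all smooth $v$ with compact support in $M\setminus\overline B_m$. Since $f$ is locally bounded, this extends by approximation to Lipschitz $v$ with such support.

Fix a smooth function $0\leq\eta\leq1$ that vanishes near $\overline B_{m_0}$ and equals $1$ outside $B_{m_0+1}$. For fixed $t>0$ let $v_j=\eta\,\tau_t(h_j)$. By Fatou's lemma,
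$$
F(t):=\int_M|f|\,\eta^2\,\tau_t(h)^2\leq\liminf_{j\to\infty}\int_M|f|\,v_j^2 .
$$
We apply \eqref{hardy} to $v_j$ in two ways. First we use the index $m_0$. Since $\tau_t\leq t$, Lemma \ref{energy} gives
\begin{equation}\label{F1}
F(t)\leq 2a_{m_0}\Big(t+t^2\int_M|\nabla\eta|^2\Big)\qquad\text{for all }t>0 .
\end{equation}

Next, let $m>m_0$ and suppose that $|\log t|\geq s_m:=C_0+C_1\omega(m)+1$. By Lemma \ref{point}, and because $\log 2<1$, the function $h$ takes no value in $[t,2t]$ on the compact set $\overline B_m\setminus B_2$. By uniform convergence, neither does $h_j$ for large $j$. Thus $v_j$ is supported in $M\setminus\overline B_m$, where $\eta=1$. Now \eqref{hardy} with index $m$ and Lemma \ref{energy} give
\begin{equation}\label{F2}
F(t)\leq a_m\,t\qquad\text{if }|\log t|\geq s_m .
\end{equation}

Finally we integrate against $t^{-2}dt$. By \eqref{F1}, the range $|\log t|<s_{m_0+1}$ contributes a finite amount $C$. Since $s_m\to\infty$, the remaining values of $t$ are covered by the sets $\{s_m\leq|\log t|<s_{m+1}\}$, $m>m_0$. These have measure $2(s_{m+1}-s_m)$ with respect to $dt/t$. Hence \eqref{scale}, Tonelli's theorem and \eqref{F2} yield
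$$
c\int_M\eta^2\,h\,|f|=\int_0^\infty F(t)\,\frac{dt}{t^2}\leq C+2C_1\sum_{m>m_0}\big(\omega(m+1)-\omega(m)\big)a_m<\infty .
$$
As $hf$ is integrable on $B_{m_0+1}$, the proposition follows.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec-proof}

It remains to move the pole from $p$ to an arbitrary point.

\begin{proof}[Proof of Theorem \ref{main}]
Fix $R\geq1$. We claim that
\begin{equation}\label{harnack}
|G(x,y)|\leq C_R\,h(y)\qquad\text{for }x\in B_R,\ y\notin B_{R+2}.
\end{equation}
If $M$ is non-parabolic, this is Harnack's inequality for the positive harmonic function $G(\cdot,y)$ on $B_{R+1}$. If $M$ is parabolic, let $L$ be the maximum of $|G|$ on $\overline B_{R+1}\times\partial B_{R+2}$. By \eqref{max}, the harmonic function $L-G(\cdot,y)$ is non-negative on $B_{R+1}$. Harnack's inequality gives $0\leq L-G(x,y)\leq C'_R\,(L+h(y))$, and \eqref{harnack} follows because $h(y)\geq1$.

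Choose $\chi\in C_c^\infty(M)$ equal to $1$ on $B_{R+2}$, and split \eqref{pot} as $u=u_1+u_2$ according to $f=\chi f+(1-\chi)f$. Since $\chi f$ is H\"older continuous with compact support, the integral defining $u_1$ converges absolutely, and local elliptic regularity gives $u_1\in C^2(M)$ with $\Delta u_1=\chi f$. The integrand of $u_2$ is harmonic in $x\in B_R$. By \eqref{harnack} and Proposition \ref{key}, it is dominated there by a fixed integrable function of $y$. So this integral also converges absolutely, and $u_2$ is harmonic in $B_R$. Therefore $u\in C^2(B_R)$ and $\Delta u=f$ in $B_R$. Since $R$ is arbitrary, the proof is complete.
\end{proof}

In the parabolic case Proposition \ref{key} also gives $f\in L^1(M)$, so our choice of the additive constant in $G$ is immaterial.

\begin{proof}[Proof of Corollary \ref{cor}]
We only need \eqref{wpi} for this weight, which is due to Li and Wang \cite{lw}. Indeed, $w=\log G(p,\cdot)$ satisfies $\Delta w=-|\nabla w|^2$ away from $p$. For $v\in C_c^\infty(M\setminus\{p\})$, integration by parts gives
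\[
0\leq\int_M\big|\nabla v-\tfrac12v\nabla w\big|^2=\int_M|\nabla v|^2-\frac14\int_M|\nabla w|^2v^2 .\qedhere
\]
\end{proof}

\section{Optimality on a parabolic model manifold}\label{sec-ex}

Sharpness on non-parabolic models is discussed in \cite[Section 6]{cmp2}. For a parabolic example, take $\RR^2$ with a smooth metric $dr^2+\psi(r)^2d\theta^2$, where $\psi(r)=e^{-r}$ for $r\geq1$. This surface is complete and has finite area, so it is parabolic. Outside $B_1$ we have $\Delta r=-1$. Hence, for $v\in C_c^\infty(M\setminus\overline B_1)$,
$$
\int_Mv^2=2\int_Mv\,\partial_rv\leq2\,\|v\|_{L^2}\|\nabla v\|_{L^2},
$$
and \eqref{wpi} holds with $\rho_R\equiv1/4$ for $R\geq1$. The curvature is bounded, so we may take $\kappa$ to be a positive constant. Then $\omega(m+1)-\omega(m)$ is constant for large $m$. Thus $f=(1+r)^{-\alpha}$ satisfies \eqref{sum} exactly when $\alpha>1$.

Now let $G$ be any Green's function, and let $\overline G(s)$ be the mean of $G(p,\cdot)$ over $\partial B_s$. The divergence theorem gives $2\pi\psi\,\overline G{}'=-1$, so $\overline G(s)=\mathrm{const}-e^s/(2\pi)$ for $s\geq1$. Therefore
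\begin{equation}\label{cusp}
\int_{\partial B_s}|G(p,\cdot)|\geq2\pi e^{-s}\,|\overline G(s)|\longrightarrow1\qquad\text{as }s\to\infty .
\end{equation}
It follows that $\int_M|G(p,\cdot)f|=\infty$ when $\alpha\leq1$. So the range $\alpha>1$ given by Theorem \ref{main} is optimal.

\begin{rem}\label{gap}
By \eqref{cusp} and the Cauchy--Schwarz inequality, $\rho_R\,G(p,\cdot)^2$ is not integrable at infinity on this surface, although $\rho_R\,g$ is complete. Thus \cite[Lemma 4.4]{cmp2}, whose proof uses $G_j\to G$, does not extend to parabolic manifolds. It is applied to them in Case 2 of \cite[Section 5]{cmp2}. Theorem \ref{main} shows that the theorem stated there is nevertheless true.
\end{rem}

\begin{thebibliography}{99}

\bibitem{cmp1} G. Catino, D. D. Monticelli, F. Punzo, \emph{The Poisson equation on manifolds with positive essential spectrum}, arXiv:1803.10167.

\bibitem{cmp2} G. Catino, D. D. Monticelli, F. Punzo, \emph{The Poisson equation on Riemannian manifolds with weighted Poincar\'e inequality at infinity}, arXiv:1905.01012. Numbering and comments refer to the arXiv version of May 2019.

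\bibitem{cy} S. Y. Cheng, S.-T. Yau, \emph{Differential equations on Riemannian manifolds and their geometric applications}, Comm. Pure Appl. Math. \textbf{28} (1975), 333--354.

\bibitem{gp} D. Ganguly, Y. Pinchover, \emph{On Green functions of second-order elliptic operators on Riemannian manifolds: the critical case}, arXiv:1609.08200.

\bibitem{kp} H. Kova\v{r}\'{\i}k, Y. Pinchover, \emph{On minimal decay at infinity of Hardy-weights}, arXiv:1812.01849.

\bibitem{lt} P. Li, L.-F. Tam, \emph{Symmetric Green's functions on complete manifolds}, Amer. J. Math. \textbf{109} (1987), 1129--1154.

\bibitem{lw} P. Li, J. Wang, \emph{Weighted Poincar\'e inequality and rigidity of complete manifolds}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{39} (2006), 921--982.

\bibitem{mal} B. Malgrange, \emph{Existence et approximation des solutions des \'equations aux d\'eriv\'ees partielles et des \'equations de convolution}, Ann. Inst. Fourier \textbf{6} (1955--56), 271--355.

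\bibitem{maz} V. Maz'ya, \emph{Sobolev Spaces with Applications to Elliptic Partial Differential Equations}, 2nd ed., Springer, 2011.

\bibitem{ms} O. Munteanu, N. Sesum, \emph{The Poisson equation on complete manifolds with positive spectrum and applications}, Adv. Math. \textbf{223} (2010), 198--219.

\bibitem{msw} O. Munteanu, C.-J. A. Sung, J. Wang, \emph{Weighted Poincar\'e inequality and the Poisson equation}, arXiv:1904.13337.

\bibitem{nst} L. Ni, Y. Shi, L.-F. Tam, \emph{Poisson equation, Poincar\'e--Lelong equation and curvature decay on complete K\"ahler manifolds}, J. Differential Geom. \textbf{57} (2001), 339--388.

\bibitem{sy} R. Schoen, S.-T. Yau, \emph{Lectures on Differential Geometry}, International Press, 1994.

\end{thebibliography}

\end{document}
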